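# Exact Passivity Degradation and Sampling Limits for Sampled and Quantized Control Implementations

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines exactly how much passivity a nonlinear system can lose between a zero-order hold and a sampler, given its passivity indices and the gain from its input to its output derivative. The output feedback index is preserved, the optimal input feedforward index is computed, and no bias term is needed. For a feedback connection, the same data determine a critical sampling time. Below it, every strongly detectable loop is globally input-to-state stable with respect to references and quantization errors. Above it, some loop diverges exponentially, provided that there are at least four inputs, or two when an output feedback index is nonpositive. Below the critical time, the controller can also be replaced by a finite symbolic model without assuming incremental stability.

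## 1 Introduction

A controller designed in continuous time usually runs on a processor that works at discrete instants and with finite precision. The designer needs to know how slowly and how coarsely it may run. Passivity indices suit this question because they summarize a nonlinear system by two numbers, and these summaries combine under feedback [1, 2].

Sampling does not preserve the indices. One remedy is to change the sampled output or the notion of passivity [3, 4]. Another is to accept a semiglobal, practical inequality for fast sampling [5]. For the ordinary hold and sampler, Oishi [6] bounded the loss in terms of the sampling time and the gain from the input to the output derivative. Extensions appear in [7, 8].

The closest work is that of Xu, Ozay and Gupta [9]. They allow feedthrough and nonzero initial states, and they prove ultimate boundedness of a loop whose controller is sampled and quantized. Their sampled inequality degrades both indices and contains a state-dependent bias. Their boundedness theorems need a hypothesis that controls this bias. To quantize the controller state, they also use incremental stability and a sampling time that is not too small. To our knowledge, the optimal bounds in this setting have not been determined.

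Exact results exist for neighboring problems. The sample-and-hold error operator is analyzed in [10, 11, 12], and converse theorems for passivity and quadratic constraints are proved in [13, 14, 15]. We borrow three techniques from this literature: Wirtinger-type inequalities, frequency-dependent multipliers [16], and separation arguments that produce destabilizing signals.

In this paper, we replace Theorems 1, 4 and 5 of [9] by stronger results. We characterize all the indices that survive sampling, in every dimension. We then give a condition on the sampling time that implies global boundedness of the quantized loop, and we show that no weaker dimension-independent condition does so, except possibly at the critical time itself. Finally, we show that the same condition suffices for symbolic implementation. Necessity of the closed-loop condition in the lowest dimensions remains open.

*Notation.* The Euclidean norm is $|\cdot|$. For a sequence, $\|r\|=\sup_k|r[k]|$ and $\|r\|_{[K]}^2=\sum_{k=0}^{K-1}|r[k]|^2$. For a function on $[0,1]$, $\|Y\|_2$ is its $L^2$ norm. The classes $\mathcal K_\infty$ and $\mathcal{KL}$ have their usual meaning. The letter $C$ denotes a positive constant that may change from line to line.

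## 2 Preliminaries and Problem Statement

### 2.1 Sampled and Symbolic Models

Consider a system $\Sigma$ given by
$$\dot x=f(x,u),\qquad y=h_1(x)+h_2(u),\qquad x\in\mathbb R^n,\quad u,y\in\mathbb R^m. \tag{1}$$
Here $f$ is locally Lipschitz, $h_1$ and $h_2$ are continuous, and all three vanish at the origin. Solutions are assumed to exist for all $t\ge0$ under piecewise continuous inputs. The additive output is Assumption 1 of [9].

The sampled model $T_\tau(\Sigma)$ holds $u[k]$ on $[k\tau,(k+1)\tau)$, and has state $x[k]=x(k\tau)$ and output $y[k]=h_1(x[k])+h_2(u[k])$. The symbolic model $T_{\tau\mu\eta}(\Sigma)$ takes inputs on a grid of size $\mu$ and rounds each new state to a nearest point of $\eta\mathbb Z^n$ [9, 17].

### 2.2 Passivity Indices

Let $s(u,y)=u^\top y-\nu|u|^2-\rho|y|^2$. A system is IF-OFP$(\nu,\rho)$ if it is dissipative for the supply $s$ with a storage function $V\ge0$ satisfying $V(0)=0$. We assume $4\nu\rho<1$, which says that $s$ is indefinite. For $\rho\ne0$,
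$$s(u,y)=\rho\left(R^2|u|^2-|y-cu|^2\right),\qquad c=\frac1{2\rho},\quad R=\frac{\sqrt{1-4\nu\rho}}{2|\rho|}. \tag{2}$$

The following is Assumption 2 of [9].

**Assumption 1.** The function $h_1(x(t))$ is absolutely continuous along solutions. There are $\gamma>0$ and a function $\beta\ge0$ with $\beta(0)=0$ such that, for all $T$, $x(0)$ and $u$,
$$\int_0^T|\dot h_1|^2\,dt\le\gamma^2\int_0^T|u|^2\,dt+\beta(x(0)).$$

**Definition 1.** The class $\mathcal C_m(\nu,\rho,\gamma)$ consists of the systems (1) with $m$ inputs that are IF-OFP$(\nu,\rho)$ and satisfy Assumption 1.

We use the S-lemma [18] in the following form. If a real quadratic form $Q_1$ is positive somewhere and a form $Q_0$ is nonnegative wherever $Q_1>0$, then $Q_0-\lambda Q_1\succeq0$ for some $\lambda\ge0$.

### 2.3 Problem Statement

Let $P\in\mathcal C_m(\nu_1,\rho_1,\gamma_1)$ be the plant and $\Sigma\in\mathcal C_m(\nu_2,\rho_2,\gamma_2)$ the controller. Their sampled models are connected by
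$$u_1=-y_2+w_1,\qquad u_2=y_1+w_2, \tag{3}$$
where $w$ is a disturbance. We write $x,u,y$ for the stacked signals. The quantized loop of [9] is
$$u_1=r_1-\mathcal Q_2(y_2),\qquad u_2=\mathcal Q_1(r_2+y_1), \tag{4}$$
where $r$ is a reference and $\mathcal Q_i$ changes each entry by at most $\mu_i$. It is a case of (3) with
$$\|w\|\le\bar w:=\|r\|+\sqrt{m(\mu_1^2+\mu_2^2)}.$$
Feedthrough makes these equations implicit. Our bounds hold for every solution.

**Assumption 2.** For both $P$ and $\Sigma$, the functions $V$ and $\beta$ are bounded above by a $\mathcal K_\infty$ function of the state norm. Both sampled models are strongly detectable: there are $N\ge0$, $\vartheta\ge0$ and $\alpha_i\in\mathcal K_\infty$ such that every trajectory satisfies
$$\sum_{j=k}^{k+N}\left(\vartheta|u_i[j]|^2+|y_i[j]|^2\right)\ge\alpha_i(|x_i[k]|).$$

Strong detectability is also assumed in [9]. The upper bounds hold whenever $V$ and $\beta$ are continuous. Unlike [9], we do not need $V$ to be positive definite or radially unbounded.

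We ask which indices are guaranteed for $T_\tau(\Sigma)$, and for which $\tau$ the loop is guaranteed to be bounded. Table 1 lists the answers.

| Result | Subject |
|---|---|
| Theorem 1 | Passivity indices of $T_\tau(\Sigma)$ |
| Theorem 2 | Optimality of these indices |
| Theorem 3 | Global boundedness for $\tau<\tau^*$ |
| Theorem 4 | Divergence for $\tau>\tau^*$ |
| Theorem 5 | Boundedness with a symbolic controller |

*Table 1. The main theorems.*

## 3 Passivity Degradation Under Sampling

### 3.1 Passivity Indices of $T_\tau(\Sigma)$

For $\omega>0$, put $A=2\omega\tanh(\omega/2)$ and $B=2\omega\coth(\omega/2)$. For $q>0$, define
$$\Phi_+(q)=\min_{\substack{\omega>0\\ \tanh^2(\omega/2)\le b\le\sinh^2(\omega/2)}}(1+b)\left(1+\frac{q^2+\omega^2-A}{Bb}\right), \tag{5}$$
$$\Phi_-(q)=\max_{0<\omega\le\pi/2}\frac{(\omega^2-q^2)\cot\omega}{\omega}. \tag{6}$$
With $g=\gamma\tau$ and $q=g/R$, let
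$$\nu^*=\begin{cases}\nu-\rho R^2\left(\Phi_+(q)-1\right),&\rho>0,\\ \nu-g/\sqrt3,&\rho=0,\\ \nu-\rho R^2\left(\Phi_-(q)-1\right),&\rho<0,\end{cases} \tag{7}$$
and write $s^*(u,y)=u^\top y-\nu^*|u|^2-\rho|y|^2$. The next theorem is proved in Appendix A.

**Theorem 1.** *If $\Sigma\in\mathcal C_m(\nu,\rho,\gamma)$, then $T_\tau(\Sigma)$ is IF-OFP$(\nu^*,\rho)$ with a storage function $W\le C(V+\beta+|h_1|^2)$.*

**Remark 1.** Theorem 1 of [9] gives, for $\lambda>0$, the indices
$$\nu'=\nu-g-g^2(1+\lambda)|\rho|,\qquad \rho'=\rho-|\rho|/\lambda,$$
together with a bias term. Theorem 1 above keeps $\rho$ and has no bias. For $\rho\neq0$, it says that the sector (2) keeps its center while its radius becomes $R\sqrt{\Phi_\pm(q)}$. For small $\tau$,
$$\nu^*=\nu-\sqrt{(1-4\nu\rho)/3}\;\gamma\tau+O(\tau^2). \tag{8}$$

**Example 1.** Example 2 of [9] has $\nu=0.3$, $\rho=0.5628$, $\gamma=0.2$ and $\tau=0.3$. The indices obtained there are $(0.2177,0.5065)$, with a bias. Taking $\omega=0.45$ and $b=\sinh^2(\omega/2)$ in (5) gives $\Phi_+\le1.139$. Hence the indices $(0.2799,0.5628)$ hold without a bias.

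### 3.2 Optimality of the Indices

Theorem 1 contains every pair of indices that follows from the data. The proof of this fact is in Appendix C.

**Theorem 2.** *Let $m\ge1$ and $s'(u,y)=u^\top y-\nu'|u|^2-\rho'|y|^2$. The following are equivalent.*

1. *$T_\tau(\Sigma)$ is IF-OFP$(\nu',\rho')$ for every $\Sigma\in\mathcal C_m(\nu,\rho,\gamma)$.*
2. *Along every trajectory of every such $T_\tau(\Sigma)$, the partial sums of $s'(u[k],y[k])$ are bounded below.*
3. *$z-\nu'-\rho'z^2\ge0$ for every real $z$ with $z-\nu^*-\rho z^2\ge0$.*

*In particular, $(\nu',\rho)$ is guaranteed if and only if $\nu'\le\nu^*$.*

**Remark 2.** By statement 2, allowing a bias cannot improve the indices. Optimality refers to the whole class. Smaller classes, such as linear systems, may admit better indices.

## 4 Passivity Analysis of the Closed-Loop System

### 4.1 The Critical Sampling Time

The natural test applies sector separation [2] to the indices of Theorem 1. It asks for $\lambda>0$ such that
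$$\begin{pmatrix}\nu_1^*+\lambda\rho_2&(\lambda-1)/2\\(\lambda-1)/2&\rho_1+\lambda\nu_2^*\end{pmatrix}\succ0. \tag{9}$$
Equivalently, the form $s_1^*(u_1,u_2)+\lambda s_2^*(u_2,-u_1)$ is negative definite.

When $\rho_1,\rho_2>0$, we refine this test to reflect that both systems are driven by the same signals. For $\omega_i,\kappa_i>0$, with $A_i,B_i$ evaluated at $\omega_i$, let
$$M_i=\gamma_i^2\tau^2+(\omega_i^2+\kappa_i)R_i^2,$$
$$\Pi_i(\theta)=\frac{A_i\kappa_i+(A_iB_i+\kappa_iB_i-\kappa_iA_i)\sin^2(\theta/2)}{\kappa_i+(A_i+B_i)\sin^2(\theta/2)}.$$
The refined test asks for $\lambda,\omega_i,\kappa_i>0$ such that
$$\Pi_1(\theta)(u_2-c_1u_1)^2+\lambda\Pi_2(\theta)(u_1+c_2u_2)^2>M_1u_1^2+\lambda M_2u_2^2 \tag{10}$$
for all $\theta\in[0,\pi]$ and all nonzero $(u_1,u_2)\in\mathbb R^2$.

**Definition 2.** If $\min\{\rho_1,\rho_2\}\le0$, then $\tau$ is *admissible* when (9) is feasible. If $\rho_1,\rho_2>0$, then $\tau$ is admissible when (10) is feasible. The *critical sampling time* $\tau^*$ is the supremum of the admissible $\tau$, or $0$ if there are none.

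Decreasing $\tau$ can only increase $\nu_i^*$ and decrease $M_i$. Hence every $\tau<\tau^*$ is admissible.

**Remark 3.** Test (9) implies admissibility for all signs of $\rho_i$. To see this for $\rho_1,\rho_2>0$, take the minimizers in (5) and $\kappa_i=B_ib_i-A_i$. Then
$$\Pi_i(\theta)\ge\frac{B_ib_i}{1+b_i}=\frac{M_i}{R_i^2\Phi_+(q_i)},$$
so (9) gives (10). If $\kappa_i=0$, increase it slightly.

### 4.2 Ultimate Boundedness

The following result is proved in Appendix D.

**Theorem 3.** *Suppose that Assumption 2 holds and $\tau$ is admissible. Then there are $\bar\alpha,\chi\in\mathcal K_\infty$, $\sigma\in\mathcal{KL}$ and $C>0$ such that every solution of (3) satisfies, for all $K$ and $k$,*
$$\|u\|_{[K]}^2+\|y\|_{[K]}^2\le\bar\alpha(|x[0]|)+C\|w\|_{[K]}^2, \tag{11}$$
$$|x[k]|\le\sigma(|x[0]|,k)+\chi\Big(\max_{j\le k+N}|w[j]|\Big). \tag{12}$$
*In particular, every solution of (4) with bounded $r$ is bounded and satisfies $\limsup_k|x[k]|\le\chi(\bar w)$, for all initial states and all $\mu_1,\mu_2$.*

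**Remark 4.** Hypothesis 3 of [9, Theorem 4] implies $\rho_1'+\nu_2'>0$ and $\rho_2'+\nu_1'>0$ for the indices in Remark 1, and so does hypothesis 3 of [9, Corollary 2]. By Theorem 2 and the S-lemma, these inequalities imply (9). Hypothesis 4 of those results requires the detectability function to dominate the bias on a set that depends on the initial state. It is not needed here.

### 4.3 Necessity of the Sampling Condition

The critical sampling time cannot be increased. The proof is in Appendix E.

**Theorem 4.** *Let $\tau>\tau^*$. Let $m\ge2$ if $\min\{\rho_1,\rho_2\}\le0$, and $m\ge4$ otherwise. There are $P\in\mathcal C_m(\nu_1,\rho_1,\gamma_1)$ and $\Sigma\in\mathcal C_m(\nu_2,\rho_2,\gamma_2)$, with two states each and globally Lipschitz dynamics and outputs, that satisfy Assumption 2 and have the following properties.*

1. *The loop (3) with $w=0$ has an exponentially growing solution.*
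2. *For all $\mu_1,\mu_2$, the loop (4) has an exponentially growing solution for some reference with $\|r\|\le C(\mu_1+\mu_2)$.*
3. *If $\tau^*>0$, then (3) has exactly one solution $u$ for each $x$ and $w$.*

Property 3 shows that the divergence is not caused by an ill-posed algebraic loop.

**Example 2.** If $\rho_1=\rho_2=0$ and $\nu_1,\nu_2>0$, then
$$\tau^*=\sqrt3\,\min\{\nu_1/\gamma_1,\ \nu_2/\gamma_2\}.$$
The index conditions of [9] require $\tau<\min_i\nu_i/\gamma_i$.

**Example 3.** Example 4 of [9] connects a passive plant with $\gamma_1=0.8189$ to the controller of Example 1. Its index conditions require $\tau<0.5628/0.8189<0.69$. With $R'=R_2\sqrt{\Phi_+(\gamma_2\tau/R_2)}$, test (9) becomes
$$R'<c_2,\qquad (c_2+R')\gamma_1\tau<\sqrt3.$$
Numerically, $\tau^*\approx1.37$. Since $m=2$ and $\rho_1=0$, this limit is exact for the given data.

## 5 Analysis of the Symbolic Control Implementation

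We now replace $T_\tau(\Sigma)$ in (4) by $T_{\tau\mu\eta}(\Sigma)$ with $\mu=\mu_1$, so that $x_2$ is the rounded state. The following theorem is proved in Appendix F.

**Theorem 5.** *Suppose that Assumption 2 holds and $\tau$ is admissible. Fix $\bar w$ and $\epsilon>0$, and let $\sigma,\chi$ be as in Theorem 3.*

1. *For each $X>0$ there are $\eta_0,X',K>0$ with the following property. If $\eta\le\eta_0$ and $|x[0]|\le X$, then $|x[k]|+|u[k]|\le X'$ for all $k$, and $|x[k]|\le\chi(\bar w)+\epsilon$ for all $k\ge K$.*
2. *Suppose also that the map $h_1$ of $\Sigma$ is uniformly continuous, and that for some $\sigma_\Sigma\in\mathcal{KL}$ any two solutions of $\Sigma$ with the same input satisfy*
$$|x(t)-\tilde x(t)|\le\sigma_\Sigma(|x(0)-\tilde x(0)|,t). \tag{13}$$
*Then there is $\eta_0>0$ such that, for $\eta\le\eta_0$, every solution satisfies $|x[k]|\le\sigma(|x[0]|,k)+\chi(\bar w)+\epsilon$.*

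In part 1 the controller visits only finitely many states and inputs, so it can be implemented as a finite transition system.

**Remark 5.** The bisimulation inequality used in [9] imposes a lower bound on $\tau$, which competes with the upper bound from passivity. Neither part of Theorem 5 has such a lower bound. Part 1 follows the standard robustness principle for difference inclusions [19]. Part 2 uses the auxiliary disturbance introduced in [9]. For bisimulation itself, incremental Lyapunov functions are known to remove the restriction on $\tau$ [20].

**Example 4.** Part 1 cannot be made global without a further hypothesis. Take
$$\dot x=-\frac{x}{1+x^2},\qquad y=x+Du,\qquad s(1,D)>0.$$
Then $s(u,y)\ge-Cx^2$. This system is strongly detectable and belongs to $\mathcal C_1(\nu,\rho,\gamma)$, with $V=C(x^2/2+x^4/4)$ and $\beta=x^2/2$. Since $|\dot x|\le1/|x|$, for every $\eta$ all sufficiently large grid points are fixed points of the symbolic model, whatever its input.

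## 6 Conclusions

We determined all passivity indices that survive sampling and the critical sampling time of a feedback connection. Below this time, quantizing the controller's input and output preserves global boundedness, and quantizing its state preserves semiglobal boundedness. We have not decided what happens at $\tau=\tau^*$. We also have not determined whether $\tau^*$ can be increased for $m=1$, or for $m\le3$ when both output feedback indices are positive.

## Appendix A. Proof of Theorem 1

Define the available storage [1]
$$\hat\beta(x)=\sup_{T\ge0,\,u}\int_0^T\left(|\dot h_1|^2-\gamma^2|u|^2\right)dt,\qquad x(0)=x.$$
Then $0\le\hat\beta\le\beta$. Concatenating inputs shows that $\hat\beta$ is a storage function for the supply $\gamma^2|u|^2-|\dot h_1|^2$.

Fix a step $k$ and write $u=u[k]$. For $t\in[0,1]$, put $a(t)=h_1(x((k+t)\tau))$. Let $\Delta$ denote the increment over this step. Then
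$$\frac{\Delta V}{\tau}\le\int_0^1s(u,a(t)+h_2(u))\,dt,\qquad \tau\Delta\hat\beta\le g^2|u|^2-\|a'\|_2^2. \tag{A.1}$$
For $\rho\ne0$, put $E=h_2(u)-cu$ and $Y=a+E$, so that $Y(0)=y[k]-cu$.

*Case $\rho=0$.* The integral in (A.1) equals $s(u,y[k])+\int_0^1(1-t)u^\top a'\,dt$. By Young's inequality, the last term is at most
$$\frac{g}{2\sqrt3}|u|^2+\frac{\|a'\|_2^2}{2\sqrt3\,g}.$$
Hence $W=V/\tau+\tau\hat\beta/(2\sqrt3g)$ satisfies $\Delta W\le s^*(u,y[k])$.

*Case $\rho<0$.* If $q\ge\pi/2$, then $\Phi_-=0$ and $s^*\ge0$, so $W=0$ works. Otherwise let $\omega<\pi/2$ attain (6). Expanding the square on the right below and integrating by parts gives
$$\|Y'\|_2^2-\omega^2\|Y\|_2^2+\omega\tan\omega\,|Y(0)|^2=\big\|Y'-\omega\tan(\omega(1-t))Y\big\|_2^2\ge0. \tag{A.2}$$
With (2) and (A.1), this yields
$$\Delta\left(\frac{\omega^2V}{|\rho|\tau}+\tau\hat\beta\right)\le\omega\tan\omega\,|Y(0)|^2-(\omega^2R^2-g^2)|u|^2.$$
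After multiplication by $|\rho|/(\omega\tan\omega)$, the right side is $s^*(u,y[k])$.

*Case $\rho>0$.* Apply dissipativity from $x=0$ with constant input $u$ on $[0,t]$, divide by $t$, and let $t\to0$. This gives $s(u,h_2(u))\ge0$, that is, $|E|\le R|u|$.

Put $Y_e=(Y(0)+Y(1))/2$ and $Y_o=(Y(0)-Y(1))/2$. Then
$$\|Y'\|_2^2+\omega^2\|Y\|_2^2\ge A|Y_e|^2+B|Y_o|^2. \tag{A.3}$$
Indeed, for fixed endpoints the left side is minimized by the solution $Y_e\phi_e+Y_o\phi_o$ of $Y''=\omega^2Y$, where
$$\phi_e(t)=\frac{\cosh(\omega(\frac12-t))}{\cosh(\omega/2)},\qquad \phi_o(t)=\frac{\sinh(\omega(\frac12-t))}{\sinh(\omega/2)}.$$
The minimum is $[Y^\top Y']_0^1$, which equals the right side.

Let $W_0=\omega^2V/(\rho\tau)+\tau\hat\beta$ and $M=g^2+(\omega^2+\kappa)R^2$. For all $\omega>0$ and $\kappa\ge0$, we obtain
$$\Delta W_0\le M|u|^2-A|Y_e|^2-B|Y_o|^2-\kappa|E|^2. \tag{A.4}$$

Now let $(\omega,b)$ attain (5), and put $\kappa=Bb-A$ and $\bar\Pi=Bb/(1+b)$. The constraints on $b$ say exactly that $\kappa\ge0$ and $\bar\Pi\le A$. Comparing coefficients gives the identity
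$$\begin{aligned}&A|Y_e|^2+B|Y_o|^2+\kappa|E|^2+\frac{2\kappa}{b}(Y_e-E)^\top Y_o\\&\qquad=\bar\Pi|Y(0)|^2+(A-\bar\Pi)|Y_e-Y_o/b|^2+\kappa|E-Y_o/b|^2.\end{aligned}$$
Also $4(Y_e-E)^\top Y_o=|a(0)|^2-|a(1)|^2$. Therefore
$$\Delta\left(W_0+\frac{\kappa}{2b}|h_1|^2\right)\le M|u|^2-\bar\Pi|Y(0)|^2.$$
Since $M/\bar\Pi=R^2\Phi_+(q)$, multiplication by $\rho/\bar\Pi$ turns the right side into $s^*(u,y[k])$. ∎

*Properties of $\nu^*$.* The objective in (5) tends to infinity as $\omega\to0$ or $\omega\to\infty$. The objective in (6) tends to $-\infty$ as $\omega\to0$. Both extrema are therefore attained. It follows that $\nu^*$ is strictly decreasing in $\tau$, except when $\rho<0$ and $q\ge\pi/2$, where $s^*\succeq0$. Also $\nu^*\le\nu$, so $s^*$ is positive somewhere.

The objective in (5) is at least $1+\tanh^2(\omega/2)$. For small $\omega$, it equals
$$1+\left(\frac{\omega^2}{3}+\frac{q^2}{\omega^2}\right)\left(1+O(\omega^2)\right).$$
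In (6), we have $\omega\cot\omega\le1-\omega^2/3$, with error $O(\omega^4)$. Hence $\Phi_\pm(q)=1\pm2q/\sqrt3+O(q^2)$. This proves (8), and shows that $\nu^*\to\nu-g/\sqrt3$ as $\rho\downarrow0$.

## Appendix B. Periodic Signals and Their Realization

A *cycle* consists of $L$-periodic sequences $u_k,d_k$ and a continuous, piecewise $C^1$, $L$-periodic function $a$ such that
$$\sum_{k=0}^{L-1}\int_k^{k+1}s(u_k,a(t)+d_k)\,dt>0,\qquad \sum_{k=0}^{L-1}\int_k^{k+1}\left(g^2|u_k|^2-|a'(t)|^2\right)dt>0. \tag{B.1}$$
If $\rho>0$, we also require $|d_k-cu_k|<R|u_k|$ for every $k$. The output of the cycle is $y_k=a(k)+d_k$.

**Lemma 1.** *Let $s^*(1,z)>0$. There is a scalar cycle with $y_k=zu_k$ whose inputs are nonzero and sum to zero over a period. If $\rho\le0$, any periodic input sequence with these two properties can be used.*

*Proof for $\rho\le0$.* It suffices to find $v:[0,1]\to\mathbb R$ with
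$$v(0)=z,\qquad \int_0^1s(1,v)\,dt>0,\qquad \|v'\|_2<g.$$
We then set $a(0)=0$, $a'(k+t)=u_kv'(t)$ and $d_k=zu_k-a(k)$. The function $a$ is periodic because the inputs sum to zero.

For $\rho=0$, take $v=z+\delta(2t-t^2)$ with $\delta$ slightly below $\sqrt3g/2$.

For $\rho<0$, let $Y$ be the positive multiple of $\cos(\omega(1-t))$ with $\|Y\|_2=R$. By continuity, we can choose $\omega\in(0,\pi/2]$ so that $\|Y'\|_2=R\min\{q,\pi/2\}$, taking $\omega=\pi/2$ if $q\ge\pi/2$. In that case $Y(0)=0$, and otherwise equality holds in (A.2). In both cases $Y(0)^2\le R^2\Phi_-(q)<(z-c)^2$. Since $Y\ge0$, the function
$$v=z+(1-\delta)\operatorname{sign}(z-c)\,(Y-Y(0))$$
works for small $\delta>0$.

*Proof for $\rho>0$.* Put $T=\tanh(\omega/2)$ and
$$m_e=\|\phi_e\|_2^2=\frac T\omega+\frac{1-T^2}{2},\qquad m_o=\|\phi_o\|_2^2=\frac1{\omega T}-\frac{1-T^2}{2T^2}.$$
Since $T\le\omega/2$, we have $m_e+m_oT^4\le1-T^2/2+T^4/2<1$. Define
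$$b=\min\left\{\sinh^2\frac\omega2,\ \sqrt{\frac{1-m_e}{m_o}}\right\},\qquad \ell=\frac{1-m_ob^2}{m_e},\qquad \varrho=\sqrt{\ell+2b+b^2}.$$
Then $(\omega,b)$ is feasible in (5), $\ell\ge1$, and $\varrho\ge1+b$.

The continuous function $A\ell+Bb^2-\omega^2$ tends to $0$ as $\omega\to0$ and is asymptotic to $\omega^2$ as $\omega\to\infty$. Choose $\omega$ so that it equals $q^2$. The objective in (5) then equals
$$(1+b)^2+\frac{(1+b)T^2}{b}(\ell-1).$$
Either $\ell=1$ or $(1+b)T^2=b$, so this value is $\varrho^2$. Thus $\varrho^2\ge\Phi_+(q)$, and $\zeta=(z-c)/\varrho$ satisfies $|\zeta|<R$.

Define two profiles and two weights by
$$Y_\pm=(\varrho\mp b)\phi_e\pm b\phi_o,\qquad p_\pm=\frac{\varrho\pm(1+b)}{2\varrho}.$$
We have $p_+(\varrho-b)^2+p_-(\varrho+b)^2=\ell$. Orthogonality of $\phi_e,\phi_o$ and equality in (A.3) give
$$\sum_\pm p_\pm\|Y_\pm\|_2^2=1,\qquad \sum_\pm p_\pm\|Y_\pm'\|_2^2=q^2. \tag{B.2}$$
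A step of type $\pm$ with input $u_k$ is defined by
$$d_k=(c\pm\zeta)u_k,\qquad a(k+t)=\zeta\,(Y_\pm(t)\mp1)\,u_k.$$
It has $y_k=zu_k$ and $|d_k-cu_k|<R|u_k|$. It multiplies $a$ by $\lambda_\pm=1\mp2b/(\varrho\mp1)$.

If $\varrho=1+b$, then $p_-=0$ and $\lambda_+=-1$. Steps of type $+$ with $u_k=(-1)^k$ then form a cycle, by (B.2).

Otherwise $\lambda_->1>|\lambda_+|$. Use type $-$ with $u_k=\lambda_-^k/(\varrho+1)$ for $k<0$, and type $+$ with $u_k=\lambda_+^k/(\varrho-1)$ for $k\ge0$. The resulting function $a$ is continuous and decays at both ends. The sums of $u_k^2$ over the two types are
$$\frac1{4b(\varrho+1+b)}\quad\text{and}\quad\frac1{4b(\varrho-1-b)},$$
which are in the ratio $p_-:p_+$. By (B.2) and $|\zeta|<R$, both sums in (B.1), taken over all $k\in\mathbb Z$, are positive.

Keep the steps with $|k|\le n$ and $u_k\ne0$. On the last step, add to $a$ a linear function vanishing at the start of that step, so that $a$ ends at minus its initial value. This correction tends to zero as $n\to\infty$. For large $n$, the pulse followed by its negative is the required cycle. ∎

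**Lemma 2.** *Fix a cycle in $\mathbb R^m$. Suppose that, for $\epsilon$ in a subset of $(0,1)$ accumulating at $0$, there are globally Lipschitz maps $H=H_\epsilon$ satisfying*
$$H(e^{\epsilon k}u_k)=e^{\epsilon k}d_k\ \ (k\ge0),\qquad |H(u)|\le C_0|u|,\qquad s(u,H(u))\ge|u|^2/C_0, \tag{B.3}$$
*with $C_0$ independent of $\epsilon$. Then, for all small such $\epsilon$, there is a globally Lipschitz two-state system in $\mathcal C_m(\nu,\rho,\gamma)$ with $h_2=H$, continuous $V$ and $\beta$, and a sampled trajectory*
$$u[k]=e^{\epsilon k}u_k,\qquad y[k]=e^{\epsilon k}y_k,\qquad |x[k]|=e^{\epsilon k}.$$
*A bounded perturbation of the input that starts late enough leaves this state trajectory unchanged. If $a$ vanishes nowhere, the sampled model is strongly detectable.*

*Proof.* Rescale time so that $\tau=1$ and $\gamma=g$. By approximation, we may take $a\in C^1$ without changing its values at the integers or creating zeros if it had none.

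Since the integrals in (B.1) are positive, there are $L$-periodic $C^1$ functions $v_1,v_2$ such that
$$v_1'(t)<s(u,a(t)+d),\qquad v_2'(t)<g^2|u|^2-|a'(t)|^2 \tag{B.4}$$
at every point $(e^{2\pi it/L},u,d)$ of the compact set
$$\Gamma=\{(e^{2\pi it/L},u_k,d_k):\ 0\le k<L,\ k\le t\le k+1\}.$$
To construct $v_j'$, take a continuous periodic minorant of the corresponding integrand with positive mean, and subtract its mean. Choose $\delta>0$ so that (B.4) holds with margin $\delta$ within distance $2\delta$ of $\Gamma$.

Write the state as $x=|x|e^{2\pi i\varphi/L}\in\mathbb C$. For $x\neq0$, define
$$\xi=\min\left\{1,\ \max\left\{0,\ \frac1\delta\operatorname{dist}\left(\frac{(x,u,H(u))}{|x|},\Gamma\right)-1\right\}\right\},$$
and consider
$$\dot x=\left(\epsilon-\xi+\frac{2\pi i}{L}\right)x,\qquad y=|x|\,a(\varphi)+H(u).$$
The function $|x|\xi$ is Lipschitz and at most $|x|$. Hence the system, extended by continuity to $x=0$, is globally Lipschitz.

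We have $\dot\varphi=1$ and $\dot h_1=|x|(a'+(\epsilon-\xi)a)$. For a constant $C$ independent of $\epsilon$,
$$\frac{s(u,y)}{|x|^2}\ge v_1'+\delta-C(\xi+\epsilon),\qquad \frac{g^2|u|^2-|\dot h_1|^2}{|x|^2}\ge v_2'+\delta-C(\xi+\epsilon).$$
For $\xi<1$, this follows from the margin in (B.4). For $\xi=1$, it follows because the left sides are uniformly bounded below, using (B.3) for the first one.

Let $V_j=|x|^2(K+v_j(\varphi))$. Then
$$\dot V_j=|x|^2\left(v_j'+2(\epsilon-\xi)(K+v_j)\right).$$
Choose $K$ so that $2(K+v_j)\ge C$, and then $\epsilon$ so that $\epsilon(C+2K+2v_j)\le\delta$. This gives
$$\dot V_1\le s(u,y),\qquad \dot V_2\le g^2|u|^2-|\dot h_1|^2.$$
Both inequalities also hold at the equilibrium $x=0$. The system therefore belongs to the class, with $V=V_1$ and $\beta=V_2$.

Take $x(t)=e^{(\epsilon+2\pi i/L)t}$ and $u[k]=e^{\epsilon k}u_k$. For small $\epsilon$, the distance in the definition of $\xi$ is at most $\delta/2$. Thus $\xi=0$, and this is a trajectory. Once $|x|$ is large, a bounded input perturbation keeps the distance below $\delta$. Finally, $|x|\min|a|\le|y|+C_0|u|$, which gives the detectability claim. ∎

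## Appendix C. Proof of Theorem 2

Statement 3 and the S-lemma give $s'-\lambda s^*\succeq0$ on $\mathbb R^2$, hence also for vector arguments. Then $\lambda W$ is a storage function for $s'$, which proves statement 1. Statement 1 implies statement 2 because storage functions are nonnegative.

Suppose that statement 3 fails. By continuity, there is $z$ with $s^*(1,z)>0>s'(1,z)$. If $\rho=0$, these inequalities persist when $\rho$ is replaced by a small positive number, by Appendix A. This replacement only shrinks the class, so we may assume $\rho\ne0$.

Take the cycle of Lemma 1 and put $E_k=d_k-cu_k$. If $\rho<0$, add a large constant to every $d_k$ and subtract it from $a$, so that $E_k>R|u_k|$. This changes neither (B.1) nor the output. For both signs of $\rho$, the convex hull of the numbers $E_k/|u_k|$ is now a compact subset of $\{E:\rho(R^2-E^2)>0\}$.

For all but countably many $\epsilon$, the numbers $\log|u_k|+\epsilon k$, $0\le k<L$, are distinct modulo $\epsilon L$. Let $\Theta$ be the $\epsilon L$-periodic piecewise linear function taking the values $E_k/|u_k|$ at these points. Embed the cycle in $\mathbb R^m$ along a unit vector $\mathbf e$. The map
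$$H(u)=cu+|u|\,\Theta(\log|u|)\,\mathbf e$$
is Lipschitz and satisfies (B.3). Along the trajectory from Lemma 2,
$$\sum_{k<K}s'(u[k],y[k])=s'(1,z)\sum_{k<K}e^{2\epsilon k}u_k^2\longrightarrow-\infty.$$
Thus statement 2 fails. The last assertion follows because $s^*(1,\cdot)$ has a real zero. ∎

## Appendix D. Proof of Theorem 3

*Proof of (11) under (9).* Theorem 1 and (3) give, for some $\delta>0$,
$$\Delta(W_1+\lambda W_2)\le s_1^*(u_1,u_2-w_2)+\lambda s_2^*(u_2,w_1-u_1)\le-\delta|u|^2+C|w|^2.$$
Summing, and using $|y|\le|u|+|w|$ and Assumption 2, proves (11).

*Proof of (11) under (10).* First consider one system and drop its index. Completing the square shows that
$$\Pi(\theta)=\min_{a\in\mathbb C}\left\{A\left|1-\tfrac{1-e^{i\theta}}2a\right|^2+B\left|\tfrac{1-e^{i\theta}}2a\right|^2+\kappa|1-a|^2\right\}. \tag{D.1}$$
Apply a finitely supported input, and put $a_k=h_1(x[k])$ and $Y_k=y[k]-cu[k]$. At step $k$, the quantities in (A.4) are
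$$Y_o=\frac{a_k-a_{k+1}}2,\qquad Y_e=Y_k-Y_o,\qquad E=Y_k-a_k.$$
Summing (A.4) shows that these sequences are square summable, and hence so are $Y_k$ and $a_k$. Set $Y_k=a_k=0$ for $k<0$. This adds $(A+B)|a_0|^2/4$ to the sum of $A|Y_e|^2+B|Y_o|^2+\kappa|E|^2$.

The function $\Pi$ is positive and rational in $\cos\theta$. By Fejér–Riesz factorization, $\Pi=|\psi|^2$ for a causal stable filter $\psi$ with a causal stable inverse. Parseval's identity and (D.1) give
$$\|\psi Y\|_{[K]}^2\le M\|u\|_{[K]}^2+W_0(x[0])+\frac{A+B}4|a_0|^2 \tag{D.2}$$
for inputs supported in $[0,K-1]$. By causality, (D.2) holds for every input.

Return to the loop, and define
$$\Psi=\operatorname{diag}(\psi_1,\sqrt\lambda\,\psi_2),\qquad J=\begin{pmatrix}-c_1&1\\-1&-c_2\end{pmatrix},\qquad \Lambda=\operatorname{diag}\left(\sqrt{M_1},\sqrt{\lambda M_2}\right).$$
The matrix $J$ is invertible because $c_1,c_2>0$. By (3), the stacked signal $Y$ equals $Ju+(-w_2,w_1)$. Condition (10) says that the causal stable filter $\Lambda J^{-1}\Psi^{-1}$ has gain $\varsigma<1$. Hence, for some $\alpha_0\in\mathcal K_\infty$,
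$$\|\Lambda u\|_{[K]}\le\varsigma\|\Psi Ju\|_{[K]}\le\varsigma\|\Lambda u\|_{[K]}+\alpha_0(|x[0]|)+C\|w\|_{[K]}.$$
Rearranging proves (11).

*Proof of (12).* With $C$ from (11), let $U(x)$ be the supremum of
$$\|u\|_{[K]}^2+\|y\|_{[K]}^2-C\|w\|_{[K]}^2$$
over $K\ge0$ and all solutions of (3) starting at $x$, with arbitrary $w$. Then $0\le U\le\bar\alpha(|x|)$. Concatenating solutions gives $\Delta U\le C|w|^2-|u|^2-|y|^2$.

Let $D=C(N+1)\max_j|w[j]|^2$, with the maximum taken over the horizon under consideration. Strong detectability gives $\alpha\in\mathcal K_\infty$ such that
$$0\le U(x[k+N+1])\le U(x[k])-\alpha(|x[k]|)+D. \tag{D.3}$$
Put $v_j=U(x[j(N+1)])$ and $\alpha_*=\alpha\circ\bar\alpha^{-1}$. Then $v_{j+1}\le v_j-\alpha_*(v_j)+D$.

The interval $[0,\alpha_*^{-1}(2D)+D]$ is forward invariant for this recursion. Outside it, $v_{j+1}\le v_j-\alpha_*(v_j)/2$. So either $v_j$ lies in the interval or $v_j+j\alpha_*(v_j)/2\le v_0$. In the latter case $v_j\le\sigma_0(v_0,j)$, where $\sigma_0\in\mathcal{KL}$ solves $\sigma_0+j\alpha_*(\sigma_0)/2=v_0$.

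With $j=\lfloor k/(N+1)\rfloor$, (D.3) gives $\alpha(|x[k]|)\le U(x[k])+D\le v_j+2D$. Therefore
$$|x[k]|\le\alpha^{-1}\big(2\sigma_0(\bar\alpha(|x[0]|),j)\big)+\alpha^{-1}\big(\alpha_*^{-1}(2D)+4D\big).$$
Only values of $w$ up to time $k+N$ were used. This proves (12). ∎

## Appendix E. Proof of Theorem 4

We first construct one cycle for each system, with a common period and with
$$y_{1,k}=u_{2,k},\qquad y_{2,k}=-u_{1,k}. \tag{E.1}$$

*Step 1: scalar cycles when $\min\{\rho_1,\rho_2\}\le0$.* Suppose that $s_1^*(u_1,u_2)$ and $s_2^*(u_2,-u_1)$ are never both positive on $\mathbb R^2$. The S-lemma gives
$$s_1^*(u_1,u_2)+\lambda s_2^*(u_2,-u_1)\le0$$
for some $\lambda\ge0$. Each form is positive somewhere, so $\lambda>0$ and neither form is positive semidefinite. By Appendix A, both $\nu_i^*$ increase strictly when $\tau$ decreases. Every smaller sampling time is then admissible, contradicting $\tau>\tau^*$.

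Hence there are $z_1,z_2$ with $z_1z_2=-1$ and $s_i^*(1,z_i)>0$. Say $\rho_1\le0$; the other case is symmetric. Lemma 1 gives a cycle for the second system with gain $z_2$ and input $u_{2,k}$. It also gives a cycle for the first system with gain $z_1$ and input $-z_2u_{2,k}$. These satisfy (E.1).

*Step 2: cycles in $\mathbb R^3$ when $\rho_1,\rho_2>0$.* A *mode* consists of a real $\theta$, complex numbers $u_i,E_i$, and $C^1$ paths $Y_i:[0,1]\to\mathbb C$ such that
$$Y_1(0)=u_2-c_1u_1,\qquad Y_2(0)=-u_1-c_2u_2, \tag{E.2}$$
and such that $a_i=Y_i-E_i$ satisfies $a_i(1)=e^{i\theta}a_i(0)$. Associate with it the six numbers
$$R_i^2|u_i|^2-\|Y_i\|_2^2,\qquad g_i^2|u_i|^2-\|Y_i'\|_2^2,\qquad R_i^2|u_i|^2-|E_i|^2,\qquad i=1,2. \tag{E.3}$$
Finite sums of these vectors form a convex cone. Suppose that it misses the open positive orthant. Then there are nonnegative weights, not all zero, for which the weighted sum of (E.3) is nonpositive on every mode.

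Take $\theta=0$, $u_2=1$, $u_1=-c_2$, $E_1=E_2=0$ and $Y_2\equiv0$. Choose $Y_1$ with both endpoints equal to $1+c_1c_2$ and with small $L^2$ norm. All entries of (E.3) are then positive, except possibly the one containing $g_1$. That entry must therefore have positive weight. By symmetry, so does the one containing $g_2$.

Normalize the weights as $(\omega_1^2,1,\kappa_1)$ and $\lambda(\omega_2^2,1,\kappa_2)$, with $\lambda>0$ and $\omega_i,\kappa_i\ge0$. Optimizing over $Y_i$ and $E_i$, using (A.3) and (D.1), gives (10) with $\ge$ in place of $>$. If a parameter vanishes, $\Pi_i$ is defined by (D.1), with $A=0$ and $B=4$ at $\omega=0$.

Decreasing $\tau$ strictly decreases both $M_i$. We can then increase $\omega_i,\kappa_i$ slightly, which does not decrease $\Pi_i$. Every smaller sampling time is therefore admissible, again a contradiction.

So some finite sum of modes makes all six numbers positive. Stack these modes and regard the result as real vectors and paths. They satisfy (E.2), and the pairs $(a_1(0),a_2(0))$ and $(a_1(1),a_2(1))$ have the same Gram matrix.

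We now use the rank reduction of [21]. Applying a linear map $\Xi$ to all vectors and paths preserves (E.2). The six numbers (E.3) and the three Gram differences are linear in $X=\Xi^\top\Xi$. Choose $X\succeq0$ of minimal rank giving the same nine values as the identity. If its rank were at least four, the symmetric matrices with range in that of $X$ would form a space of dimension at least ten. Some nonzero such matrix $Z$ would annihilate all nine functionals. Then $X+tZ$ would be positive semidefinite of lower rank for a suitable real $t$, a contradiction. We may therefore assume that all vectors lie in $\mathbb R^3$.

Equality of the Gram matrices gives an orthogonal matrix $O$ with $Oa_i(0)=a_i(1)$. Approximate $O$ by an orthogonal matrix of finite order. Restore these two equations by adding small linear functions to the $Y_i$ that vanish at $t=0$. The numbers (E.3) remain positive. Then
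$$u_{i,k}=O^ku_i,\qquad d_{i,k}=O^k(c_iu_i+E_i),\qquad a_i(k+t)=O^k(Y_i(t)-E_i)$$
define cycles satisfying (E.1).

*Step 3: the feedthrough maps.* Pad the cycles with zeros so that they lie in $\mathbb R^{m-1}$. Append a last coordinate with constant values
$$u_1^0=\delta_1,\qquad u_2^0=y_1^0=\delta_2,\qquad y_2^0=-\delta_1,$$
where $\delta_1,\delta_2>0$ are small. This preserves (B.1) and (E.1). In this coordinate, set $d_i^0=D_i^0u_i^0$ and $a_i^0=y_i^0-d_i^0$, where $D_i^0>0$ is chosen below. We can arrange $a_i^0\ne0$, so that $a_i$ vanishes nowhere.

Drop the index $i$, and write inputs as $(u,u^0)\in\mathbb R^{m-1}\times\mathbb R$. Below, $\Theta$ is an $\epsilon L$-periodic piecewise linear function, specified by its values at the points $\log\delta+\epsilon k$. Terms containing $\Theta$ are extended by zero at $u^0=0$.

If $\rho>0$, take $D^0=c$, $K=\max_k|u_k|/\delta$, the values $(d_k-cu_k)/|u_k|$, and
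$$H(u,u^0)=\big(cu+\Theta(\log|u^0|)\min\{|u|,K|u^0|\},\ cu^0\big).$$
Since $\max|\Theta|<R$, this map satisfies (B.3).

If $\rho\le0$, choose $D$ with $s(1,D)>0$, take the values $(d_k-Du_k)/\delta$, and let
$$H(u,u^0)=\big(Du+|u^0|\,\Theta(\log|u^0|),\ D^0u^0\big).$$
Its supply is at least $\frac12s(1,D)|u|^2+(s(1,D^0)-C)|u^0|^2$, with $C$ independent of $D^0$ and $\epsilon$. Thus (B.3) holds for large $D^0$.

Both maps are globally Lipschitz. Lemma 2, applied with a common $\epsilon$, gives $P$ and $\Sigma$ satisfying Assumption 2 and property 1.

*Step 4: quantization.* Let $\bar u_1,\bar u_2$ be the inputs of the growing solution. Starting at a late time, apply $u_1=\bar u_1$ and $u_2=\mathcal Q_1(\bar u_2)$. By Lemma 2, the states do not change. This is a solution of (4) with $r_2=0$ and $r_1=\bar u_1+\mathcal Q_2(y_2)$. Since the controller's feedthrough is Lipschitz, $|r_1|\le C(\mu_1+\mu_2)$. This proves property 2.

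*Step 5: well-posedness.* Suppose that $\tau^*>0$. Then
$$s_1(u_1,u_2)+\lambda s_2(u_2,-u_1)$$
is negative definite for some $\lambda>0$. Under (9), this follows from $\nu_i^*\le\nu_i$. Under (10), it follows from $\Pi_i(0)=A_i\le\omega_i^2$ and $M_i\ge\omega_i^2R_i^2$.

The last coordinates of (3) form a linear system with determinant $1+D_1^0D_2^0>0$, so they determine $u_1^0$ and $u_2^0$. With these fixed, let $\tilde H_i$ be the remaining components of the feedthrough maps. By construction, their increments satisfy $s_i(\Delta u_i,\Delta\tilde H_i)\ge0$. For
$$G(u_1,u_2)=\big(u_1+\tilde H_2(u_2),\ u_2-\tilde H_1(u_1)\big),$$
negative definiteness therefore gives $|\Delta u|\le C|\Delta G|$. So $G$ is continuous and injective, with closed image. Its image is also open by invariance of domain. Hence $G$ is bijective, which proves property 3. ∎

## Appendix F. Proof of Theorem 5

*Part 1.* Enlarge $X$ so that $X\ge\chi(\bar w)+\epsilon$. Choose an integer $K\ge1$ with $\sigma(X,K)\le\epsilon/2$. We claim that, for small $\eta$, every solution with $|x[0]|\le X$ satisfies
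$$|x[k]|\le\sigma(X,k)+\chi(\bar w)+\epsilon/2,\qquad 0\le k\le2K. \tag{F.1}$$

Otherwise, take violating solutions with $\eta\to0$. Rounding does not affect the algebraic equations (3). Hence (11), applied over one step, gives
$$|u[k]|^2\le\bar\alpha(|x[k]|)+C\bar w^2. \tag{F.2}$$
By induction and continuity of the sampled dynamics, the states and inputs are uniformly bounded on $[0,2K+N]$. A subsequence converges there to a solution of (3) without rounding, with $|w|\le\bar w$. This limit violates (12), which proves the claim.

By (F.1), $|x[k]|\le\chi(\bar w)+\epsilon\le X$ for $K\le k\le2K$. Restarting at $K,2K,\dots$ proves the state bounds, and (F.2) bounds the inputs.

*Part 2.* Let $\tilde x_2$ be the unrounded controller trajectory with the same initial state and the same input $u_2$. Put $e[k]=|x_2[k]-\tilde x_2[k]|$, and let $n_2$ be the controller's state dimension. Propagating each rounding error separately by (13) gives
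$$e[k+j]\le\sigma_\Sigma(e[k],j\tau)+j\,\sigma_\Sigma(\sqrt{n_2}\,\eta/2,0).$$
Given $\delta>0$, choose $J$ with $\sigma_\Sigma(\delta,J\tau)\le\delta/2$. Then choose $\eta$ so small that $J\sigma_\Sigma(\sqrt{n_2}\,\eta/2,0)\le\delta/2$. By induction, $e[iJ]\le\delta$ for all $i$, and hence $e[k]\le\sigma_\Sigma(\delta,0)+\delta/2$ for all $k$. Thus $\|e\|\to0$ as $\eta\to0$, uniformly over all solutions.

The pair $(x_1,\tilde x_2)$ solves (3) after $h_1(\tilde x_2)-h_1(x_2)$ is added to $w_1$, where $h_1$ is the controller's output map. This term tends to zero uniformly, by uniform continuity. Applying (12) and the continuity of $\chi$ completes the proof. ∎
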